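\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Notation}{Notation}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\D}{\mathbb{D}}
\newcommand{\sB}{\mbox{\sc s}_0}
\newcommand{\tf}{\widetilde{f}}

\title[Borel sums and factorial series]
{Borel summation by factorial series: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Borel summation, factorial series, error bounds.}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Delabaere and
Rasoamanana on the expansion of a Borel sum in a factorial series, with
their half-plane of absolute convergence and their error bound, and with
fractional powers allowed. The error bound is a single Cauchy inequality.
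Convergence follows from Parseval's identity, for all orders of
ramification at once. The same computation gives an explicit error bound
for fractional powers.
\end{abstract}

\maketitle

\section{Introduction}

Turning a divergent series in powers of $1/z$ into a convergent factorial
series is an old idea. Its link with Borel summation comes from the work of
Watson \cite{Wat}, N\"orlund \cite{Nor} and Nevanlinna \cite{Nev}, and is
presented in \cite[\S 46]{Was} and \cite{Mal}. In N\"orlund's theory the
half-plane of convergence is found from the order, in Hadamard's sense, of a
function on its circle of convergence; see \cite[\S 2]{KP} for a summary.
More recently, factorial expansions with error bounds have been obtained
for WKB solutions \cite{Nem}, and geometrically convergent variants have
been built in \cite{CCC}.

Our subject is the effective form of the method, due to Delabaere and
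Rasoamanana \cite{DR}. Their Theorem 3.1 gives absolute convergence in a
precise half-plane, together with an explicit bound for the remainder.
Their Theorem 5.1 extends the convergence to series in powers of
$z^{-1/m}$. In both theorems the convergence rests on a key lemma about
Taylor coefficients \cite[Lemma 2.1]{DR}, which is quoted from \cite{Mal}
without proof. The remainder bound does not replace that lemma, since it
tends to zero only in a smaller half-plane. The fractional case is reduced
to the lemma by splitting the Borel transform into $m$ unramified pieces.

We prove both theorems in full, without that lemma and without the
splitting. There are two observations. First, the remainders of the
factorial series are, up to explicit factors, the Taylor coefficients of one
function, whose size is evident. Second, in a suitable coordinate $u$ the
Borel transform is dominated on each circle $|u|=r$ by a multiple of
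$|1-u^m|^{-1}$, whose mean square is a geometric series.

Section \ref{sec2} sets up the classical change of variable. Section
\ref{sec3} proves the remainder bound. Section \ref{sec4} proves
convergence and states the complete result, Theorem \ref{main}; it ends with
a comparison and an example.

A word on scope. The paper \cite{DR} also contains a ramified version of
Nevanlinna's theorem (Theorem 4.1 there). It enters the proof of their
Theorem 5.1 only to ensure that the Laplace integral exists, which can be
seen directly. We neither use nor reprove it.

\section{Classical preliminaries}\label{sec2}

\begin{Notation}
We fix an integer $m\geq 1$ and use the following notation.
\begin{itemize}
\item $\D$ is the open unit disc, and
$L(w)=-\ln(1-w)=\sum_{k\geq1}w^k/k$ for $w\in\D$.
\item $\Delta=L(\D)$, and $\Delta_\lambda=\lambda\Delta$ for $\lambda>0$.
The set $\Omega_\lambda^\star$ is the preimage of
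$\Delta_\lambda\setminus\{0\}$ in the Riemann surface of $\zeta^{1/m}$.
\item $(z)_n=z(z+1)\cdots(z+n-1)$, and for $a>0$, $\Re z>0$,
$$\beta(a,z)=\int_0^1t^{a-1}(1-t)^{z-1}\,dt
=\frac{\Gamma(a)\Gamma(z)}{\Gamma(z+a)} .$$
In particular $\beta(n+1,z)=n!/(z)_{n+1}$.
\end{itemize}
\end{Notation}

\begin{Lemma}\label{log}
For $w\in\D$,
$$\mathrm{(a)}\ \ e^{|L(w)|}\leq\frac1{1-|w|},\qquad
\mathrm{(b)}\ \ e^{|L(w)|}\leq\frac{20}{|1-w|},\qquad
\mathrm{(c)}\ \ \Re\,\frac{L(w)}{w}>\frac12 .$$
\end{Lemma}

\begin{proof}
(a) The Taylor coefficients of $L$ are nonnegative, so $|L(w)|\leq L(|w|)$.

(b) Since $|1-w|<2$, we have
$e^{|\Re L(w)|}=\max(|1-w|,|1-w|^{-1})\leq4/|1-w|$. Moreover
$|\Im L(w)|<\pi/2$ and $4e^{\pi/2}<20$.

(c) We have $L(w)/w=\int_0^1(1-tw)^{-1}dt$, and $\Re\,(1-v)^{-1}>1/2$ for
$v\in\D$.
\end{proof}

\subsection{Borel summation}

Let $f(z)=\sum_{n\geq0}a_nz^{-n/m}$ be a Gevrey-1 series, so that its Borel
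transform
$$\tf(\zeta)=\sum_{n\geq1}\frac{a_n}{\Gamma(n/m)}\,\zeta^{\frac nm-1}$$
converges for small $\zeta\neq0$. The hypothesis of \cite{DR} is that, for
some $\lambda,A,B>0$,
\begin{equation}\tag{$\mathrm{H}_\lambda$}
\tf\ \text{extends holomorphically to }\Omega_\lambda^\star,
\text{ and there }\
\big|\zeta^{1-\frac1m}\tf(\zeta)\big|\leq Ae^{B|\zeta|}.
\end{equation}
For $m=1$ this says that $\tf$ is holomorphic on $\Delta_\lambda$ and that
$|\tf(\zeta)|\leq Ae^{B|\zeta|}$. Under $(\mathrm H_\lambda)$ the integral
along $\arg\zeta=0$ that defines the Borel sum,
$$\sB f(z)=a_0+\int_0^{+\infty}\tf(\zeta)e^{-z\zeta}\,d\zeta ,$$
converges absolutely for $\Re z>B$. We identify this half-plane with its
copy on the principal sheet of $z^{1/m}$. Until Theorem \ref{main} we take
$\lambda=1$.

\subsection{The associated factorial series}

By Lemma \ref{log}(c), the principal powers of $L(w)/w$ are holomorphic on
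$\D$. To $u\in\D\setminus\{0\}$ we attach the point
$\zeta\in\Omega_1^\star$ above $L(u^m)$ given by
$\zeta^{1/m}=u\,\big(L(u^m)/u^m\big)^{1/m}$, and we put
$$G(u)=u^{m-1}\tf(\zeta).$$
For $m=1$ this is just $G(w)=\tf(L(w))$. As $|u^m/\zeta|\leq2$ by Lemma
\ref{log}(c), hypothesis $(\mathrm H_1)$ gives
\begin{equation}\label{boundG}
|G(u)|=\Big|\frac{u^m}{\zeta}\Big|^{1-\frac1m}
\big|\zeta^{1-\frac1m}\tf(\zeta)\big|\leq2A\,e^{B|L(u^m)|}.
\end{equation}
Thus $G$ extends holomorphically to $\D$, and we write
$G(u)=\sum_{n\geq1}d_nu^{n-1}$. For $0<t<1$ we have
$\tf(L(t))=t^{\frac1m-1}G(t^{\frac1m})$, so N\"orlund's substitution
$\zeta=L(t)$ yields, for $\Re z>B$,
\begin{equation}\label{mellin}
\sB f(z)-a_0=\int_0^1\Big(\sum_{n\geq1}d_nt^{\frac nm-1}\Big)(1-t)^{z-1}\,dt .
\end{equation}
Integrating term by term, formally for now, gives the factorial series
$\sum_{n\geq1}d_n\beta(n/m,z)$.

The $d_n$ are the coefficients used in \cite{DR}. Indeed, near $u=0$,
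$$G(u)=\sum_{l\geq1}\frac{a_l\,u^{l-1}}{\Gamma(l/m)}
\Big(1+\sum_{k\geq1}\frac{u^{mk}}{k+1}\Big)^{\frac lm-1}.$$
The partial Bell polynomials are defined by
$\frac1{p!}\big(\sum_{k\geq1}x_kw^k/k!\big)^p
=\sum_{j\geq p}B_{j,p}(x_1,x_2,\dots)w^j/j!$, so the binomial series gives
\begin{equation}\label{dn}
d_n=\frac{a_n}{\Gamma(n/m)}+\sum_{\substack{l,j\geq1\\ l+jm=n}}\frac{a_l}{j!}
\sum_{p=1}^{j}
\frac{B_{j,p}\big(\frac{1!}{2},\frac{2!}{3},\dots\big)}{\Gamma(\frac lm-p)} .
\end{equation}
This is the formula of \cite[Proposition 5.2]{DR}. When $m=1$ we write
$b_n=d_{n+1}$, so that $\sum_n b_nw^n=\sum_ka_{k+1}L(w)^k/k!$. Comparing
powers of $x$ in $e^{xL(w)}=\sum_n(x)_nw^n/n!$ gives Stirling's algorithm
\begin{equation}\label{bn}
b_n=\frac1{n!}\sum_{k=0}^{n}(-1)^{n-k}\,\mathfrak s(n,k)\,a_{k+1},
\end{equation}
where $x(x-1)\cdots(x-n+1)=\sum_k\mathfrak s(n,k)x^k$.

\section{The effective error bound}\label{sec3}

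In this section $m=1$. By $(\mathrm H_1)$ and Lemma \ref{log}(a),
$|G(w)|\leq A(1-|w|)^{-B}$. Fix $z$ with $\Re z>B$. In \eqref{mellin}, $G$
is averaged over the segment from $0$ to $1$. We let the starting point
move, and set
$$H(w)=\int_0^1G\big(t+(1-t)w\big)(1-t)^{z-1}\,dt,\qquad w\in\D .$$
Since $1-|t+(1-t)w|\geq(1-t)(1-|w|)$, the integrand is at most
$A(1-|w|)^{-B}(1-t)^{\Re z-B-1}$ in modulus. Hence
$H(w)=\sum_{n\geq0}h_nw^n$ is holomorphic on $\D$, with $h_0=\sB f(z)-a_0$
and
\begin{equation}\label{boundH}
|H(w)|\leq\frac{A}{\Re z-B}\,(1-|w|)^{-B}.
\end{equation}
For $0<w<1$, the substitution $v=t+(1-t)w$ gives
$$H(w)=(1-w)^{-z}\int_w^1G(v)(1-v)^{z-1}\,dv .$$
Differentiating, we find $G=zH-(1-w)H'$ on $(0,1)$, hence on $\D$. In terms
of coefficients, $b_n=(z+n)h_n-(n+1)h_{n+1}$, that is,
$$\frac{n!\,b_n}{(z)_{n+1}}
=\frac{n!\,h_n}{(z)_n}-\frac{(n+1)!\,h_{n+1}}{(z)_{n+1}} .$$
The factorial series therefore telescopes:
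\begin{equation}\label{tele}
\sB f(z)-a_0-\sum_{n=0}^N\frac{n!\,b_n}{(z)_{n+1}}
=\frac{(N+1)!}{(z)_{N+1}}\,h_{N+1}.
\end{equation}
By \eqref{boundH} and Cauchy's inequality,
$|h_{N+1}|\leq A\,r^{-N-1}(1-r)^{-B}/(\Re z-B)$ for $0<r<1$. Taking
$r=(N+1)/(N+B+1)$, we have proved the following.

\begin{Proposition}\label{remainder}
Let $m=1$ and assume $(\mathrm H_1)$. For $N\geq0$ and $\Re z>B$,
$$\Big|\sB f(z)-a_0-\sum_{n=0}^N\frac{n!\,b_n}{(z)_{n+1}}\Big|
\leq\frac{A}{B^B}\,\frac{(N+B+1)^{N+B+1}}{(N+1)^N}\,
\frac{N!}{|(z)_{N+1}|\,(\Re z-B)} .$$
\end{Proposition}

\begin{rem}
The operator $G\mapsto H$ is known in another context. It is the resolvent
of the semigroup of composition with the maps
$w\mapsto e^{-\tau}w+1-e^{-\tau}$, and for $z=1$ it is the adjoint of the
Ces\`aro operator; see \cite[\S 2]{GPR} and the references there. The choice
of the radius $r$ is that of \cite{DR}.
\end{rem}

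\section{Convergence, for integer and fractional powers}\label{sec4}

\subsection{Summation by generalized factorial series}

Now $m\geq1$ is arbitrary. Put $c=\max(B,1)$ and let $|u|=r\in(0,1)$. In
\eqref{boundG} we bound $e^{B|L|}$ by $e^{(c-1)|L|}\,e^{|L|}$, and apply
Lemma \ref{log}(a) to the first factor and Lemma \ref{log}(b) to the second.
As $r^m\leq r$, this gives
$$|G(u)|\leq\frac{40A\,(1-r)^{1-c}}{|1-u^m|} .$$
Parseval's identity on the circle $|u|=r$, for $G$ and for
$(1-u^m)^{-1}=\sum_{k\geq0}u^{mk}$, yields
\begin{equation}\label{parseval}
\sum_{n\geq1}|d_n|^2r^{2n-2}\leq\frac{(40A)^2(1-r)^{2-2c}}{1-r^{2m}}
\leq(40A)^2(1-r)^{1-2c}.
\end{equation}
Since $\sum_{n>N}r^{2n-2}\leq r^{2N}/(1-r)$, the Cauchy--Schwarz inequality
gives, for every $N\geq0$,
$$\sum_{n>N}|d_n|\,r^{2n-2}\leq40A\,r^N(1-r)^{-c}.$$
We set $t=r^{2m}$, so that $1-t\leq2m(1-r)$, and multiply by
$t^{\frac1m-1}$:
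$$\sum_{n>N}|d_n|\,t^{\frac nm-1}
\leq40A\,(2m)^c\,t^{\frac{N+2}{2m}-1}(1-t)^{-c},\qquad 0<t<1.$$
For $\Re z>c$ the right-hand side is integrable against
$(1-t)^{\Re z-1}dt$. The case $N=0$ thus allows us, by dominated
convergence, to integrate \eqref{mellin} term by term, and the general case
bounds the tail of the resulting series. This proves the following.

\begin{Proposition}\label{convergence}
Assume $(\mathrm H_1)$ and let $\Re z>c=\max(B,1)$. Then
$\sB f(z)=a_0+\sum_{n\geq1}d_n\beta(n/m,z)$, and for every $N\geq0$,
$$\sum_{n>N}\big|d_n\,\beta(n/m,z)\big|
\leq40A\,(2m)^c\,\beta\Big(\frac{N+2}{2m},\,\Re z-c\Big)<+\infty .$$
\end{Proposition}

A change of scale now gives the complete result. Part (i) with $m=1$,
together with part (ii), is \cite[Theorem 3.1]{DR}. Part (i) for all $m$ is
\cite[Theorem 5.1]{DR}. Part (iii) is not in \cite{DR}.

\begin{Theorem}\label{main}
Let $f(z)=\sum_{n\geq0}a_nz^{-n/m}$ be a Gevrey-1 series satisfying
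$(\mathrm H_\lambda)$. Let $d_n^{(\lambda)}$, and $b_n^{(\lambda)}$ if
$m=1$, be given by \eqref{dn} and \eqref{bn} with each $a_l$ replaced by
$\lambda^{\frac lm-1}a_l$.
\begin{enumerate}
\item[(i)] For $\Re z>\max(B,1/\lambda)$,
$$\sB f(z)=a_0+\lambda\sum_{n=1}^{+\infty}
\frac{\Gamma(\frac nm)\,\Gamma(\lambda z)\,d_n^{(\lambda)}}
{\Gamma(\lambda z+\frac nm)},$$
and the series converges absolutely.
\item[(ii)] If $m=1$, then for all $N\geq0$ and $\Re z>B$,
\begin{multline*}
\Big|\sB f(z)-a_0-\lambda\sum_{n=0}^N
\frac{\Gamma(\lambda z)\Gamma(n+1)\,b_n^{(\lambda)}}
{\Gamma(\lambda z+n+1)}\Big|\\
\leq\frac{A}{(\lambda B)^{\lambda B}}\,
\frac{(N+\lambda B+1)^{N+\lambda B+1}}{(N+1)^N}\,
\Big|\frac{\Gamma(\lambda z)\Gamma(N+1)}
{\Gamma(\lambda z+N+1)(\Re z-B)}\Big| .
\end{multline*}
\item[(iii)] For every $m$, the error made by stopping the series in
\textup{(i)} at $n=N$ is at most
$$40A\,\lambda^{1/m}(2m)^{c}\,
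\beta\Big(\frac{N+2}{2m},\,\lambda\Re z-c\Big),
\qquad c=\max(\lambda B,1).$$
\end{enumerate}
\end{Theorem}

\begin{proof}
The series with coefficients $\lambda^{\frac nm-1}a_n$ has Borel transform
$\tf(\lambda\zeta)$, which satisfies $(\mathrm H_1)$ with the constants
$\lambda^{\frac1m-1}A$ and $\lambda B$. Moreover
$$\sB f(z)-a_0
=\lambda\int_0^{+\infty}\tf(\lambda\zeta)e^{-\lambda z\zeta}\,d\zeta .$$
Apply Propositions \ref{convergence} and \ref{remainder} to this series at
the point $\lambda z$, and multiply by $\lambda$.
\end{proof}

\begin{rem}
The half-plane in (i) can be enlarged to $\Re z>\max(B,\frac1{2\lambda})$.
To see this, take $\lambda=1$ and any $c>\max(B,\frac12)$. By
\eqref{boundG} and Lemma \ref{log}(b), $|G(u)|\leq2A\,20^c|1-u^m|^{-c}$. For
$0\leq\rho<1$ and $|\theta|\leq\pi$ we have $|1-\rho e^{i\theta}|\geq1-\rho$
and $2|1-\rho e^{i\theta}|\geq|1-e^{i\theta}|\geq2|\theta|/\pi$, whence
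$5|1-\rho e^{i\theta}|\geq1-\rho+|\theta|$. So the mean of $|1-u^m|^{-2c}$ on
$|u|=r$ is $O\big((1-r)^{1-2c}\big)$. The outer inequality in
\eqref{parseval} then holds with another constant, and the rest of the proof
is unchanged.

The number $\frac12$ cannot be lowered. For $0<\varepsilon<\frac12$, the
Hardy--Littlewood series
$G(w)=\sum_{n\geq1}e^{in\ln n}n^{-\frac12-\varepsilon}w^n$ is bounded on
$\D$ \cite[Ch.~V, \S 4]{Zyg}. It therefore corresponds to a series
satisfying $(\mathrm H_1)$, with $m=1$, for every $B>0$. Since
$|\beta(n+1,z)|\sim|\Gamma(z)|\,n^{-\Re z}$, its factorial series is not
absolutely convergent for $0<\Re z\leq\frac12-\varepsilon$.
\end{rem}

\subsection{Comparison with the earlier proof}

In \cite{DR} the bound (ii) is obtained by estimating every derivative of
$G$ at every point of $[0,1)$ and integrating by parts $N+1$ times. The
integral remainder found there equals the right-hand side of \eqref{tele}.
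Recognizing it as a Taylor coefficient of $H$ leaves one function to
estimate, on one circle.

The larger saving concerns (i). The proof in \cite{DR} uses the quoted
coefficient lemma, the decomposition into $m$ unramified functions, the
inversion of a Vandermonde matrix to control their growth, and Stirling's
formula to pass from a Dirichlet series to the factorial series. The
computation preceding Proposition \ref{convergence} replaces all four. Its
pairing of Parseval's identity with the Cauchy--Schwarz inequality is a
classical device, familiar from Bernstein's theorem on absolutely convergent
Fourier series \cite[Ch.~VI, \S 3]{Zyg}.

The two error bounds complement each other. For $m=\lambda=1$ and fixed $z$,
the bound (ii) has order $N^{B+1-\Re z}$, while (iii) has the smaller order
$N^{\max(B,1)-\Re z}$. On the other hand (ii) holds for all $\Re z>B$ and
decreases as $|\Im z|$ grows, which (iii) does not.

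\subsection{An example}

Take $m=\lambda=1$ and $f(z)=\sum_{n\geq1}B^{n-1}z^{-n}$, so that
$\tf(\zeta)=e^{B\zeta}$ and $A=1$. Then $G(w)=(1-w)^{-B}$ and $H=G/(z-B)$,
and \eqref{tele} becomes Waring's classical identity
$$\frac1{z-B}-\sum_{n=0}^N\frac{(B)_n}{(z)_{n+1}}
=\frac{(B)_{N+1}}{(z-B)\,(z)_{N+1}} .$$
The right-hand side is equivalent to $\Gamma(z)N^{B-z}/\big(\Gamma(B)(z-B)\big)$
as $N\to+\infty$. So for $B\geq1$ the power of $N$ in (iii) cannot be
improved.

\begin{thebibliography}{99}

\bibitem{CCC} N.~Castillo, O.~Costin and R.~D.~Costin, \emph{Global rational
approximations of functions with factorially divergent asymptotic series},
arXiv:2210.17502.

\bibitem{DR} E.~Delabaere and J.-M.~Rasoamanana, \emph{Sommation effective
d'une somme de Borel par s\'eries de factorielles}, Ann. Inst. Fourier
\textbf{57} (2007), 421--456. Statements are numbered as in
arXiv:math/0602237.

\bibitem{GPR} E.~A.~Gallardo-Guti\'errez, J.~R.~Partington and W.~T.~Ross,
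\emph{Invariant subspaces of the Ces\`aro operator}, arXiv:2307.06923.

\bibitem{KP} D.~B.~Karp and E.~G.~Prilepkina, \emph{An inverse factorial
series for a general gamma ratio and related properties of the
N{\o}rlund--Bernoulli polynomials}, arXiv:1707.01734.

\bibitem{Mal} B.~Malgrange, \emph{Sommation des s\'eries divergentes},
Exposition. Math. \textbf{13} (1995), 163--222.

\bibitem{Nem} G.~Nemes, \emph{On the Borel summability of WKB solutions of
certain Schr\"odinger-type differential equations}, arXiv:2004.13367.

\bibitem{Nev} F.~Nevanlinna, \emph{Zur Theorie der asymptotischen
Potenzreihen}, Ann. Acad. Sci. Fenn. Ser.~A \textbf{12} (1918).

\bibitem{Nor} N.~E.~N\"orlund, \emph{Sur les s\'eries de facult\'es}, Acta
Math. \textbf{37} (1914), 327--387.

\bibitem{Was} W.~Wasow, \emph{Asymptotic Expansions for Ordinary
Differential Equations}, Interscience, New York, 1965.

\bibitem{Wat} G.~N.~Watson, \emph{The transformation of an asymptotic series
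into a convergent series of inverse factorials}, Rend. Circ. Mat. Palermo
\textbf{34} (1912), 41--88.

\bibitem{Zyg} A.~Zygmund, \emph{Trigonometric Series}, vol.~I, 2nd ed.,
Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
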